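# A Bruck–Ryser–Chowla theorem for symmetric coverings and packings on an odd number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francetić, Herke and Horsley asked whether there are infinitely many parameter sets $(v,k,\lambda)$ with $v$ odd for which no symmetric covering with 2-regular excess exists. They also left this open for cyclic coverings. We answer both questions. For every fixed odd $\lambda$, such coverings fail to exist for asymptotically at least half of the admissible $k$, and cyclic ones fail to exist for almost all $k$. The same holds for packings. In particular, for almost all $k\equiv0,1\pmod 4$ there is no symmetric configuration with line size $k$ and deficiency two. We also rule out an explicit infinite family of these configurations, and the configuration $59_8$.

## 1. Introduction

A *symmetric $(v,k,\lambda)$-covering* is a family of $v$ blocks, each a $k$-subset of a set of $v$ points, such that every pair of points lies in at least $\lambda$ blocks. In a *symmetric packing*, every pair lies in at most $\lambda$ blocks. Put $\varepsilon=1$ for coverings and $\varepsilon=-1$ for packings. We study the parameters
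$$\lambda(v-1)=k(k-1)-2\varepsilon. \tag{1}$$
Call $k\ge4$ *admissible* if (1) gives an integer $v$. Counting pairs through a point shows that it lies in at least $k$ blocks of a covering, or at most $k$ blocks of a packing. By averaging, it lies in exactly $k$. So the point–block incidence matrix satisfies
$$AA^T=nI+\lambda J+\varepsilon E,\qquad n=k-\lambda. \tag{2}$$
Here $E$ is the adjacency matrix of a loopless 2-regular multigraph, called the *excess* of the covering or the *leave* of the packing. Let $c_1,\dots,c_t$ be its cycle lengths, a double edge being a 2-cycle.

### Previous results

The Bruck–Ryser–Chowla theorem [4, 6] treats empty excess, and Bose and Connor [2] treated 1-regular excess. In both cases the parameters determine the excess graph. A 2-regular graph can have many cycle types, and a nonexistence proof must exclude them all.

Bryant, Buchanan, Horsley, Maenhaut and Scharaschkin [5] proved the following for coverings with $n\ge3$. If $v$ is even, then $n+2$ or $n-2$ is a square. If $v$ is odd, then $t$ is odd, which excludes no parameter set. Note that $v$ is always odd when $\lambda$ is odd.

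Francetić, Herke and Horsley [9] used Hasse–Minkowski invariants to exclude many individual cycle types, and cyclic coverings for a finite list of parameters. They did not expect their method to exclude any parameter set completely. They posed two open problems: are there infinitely many parameter sets satisfying (1), with $v$ odd and $\lambda+2<k<v$, that admit no symmetric covering? Are there infinitely many that admit no cyclic one?

Two related problems have been studied for $\lambda=1$.

- Bipartite graphs of maximum degree $k$, diameter 3 and defect 4 give such coverings. They were excluded for $k=6,7$ in [8].
- The packings are the symmetric configurations $(k^2-k+3)_k$, which have *deficiency two*. They exist for $k=3,4,5,7,12$ (see the survey [7]). Kaski and Östergård [11] excluded $k=6$ by computer.

To my knowledge, no infinite family of parameter sets with $v$ odd had been excluded in any of these problems.

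### New results

"Almost all" means all outside a set of natural density zero.

**Theorem 1.** *Fix an odd $\lambda\ge 1$ and $\varepsilon=\pm1$. For almost all admissible $k$, every symmetric covering or packing satisfying (1) has*
$$v\equiv\lambda\pmod 4\qquad\text{and}\qquad \gcd(c_1,\dots,c_t)=1.$$

The congruence fails for exactly half of the admissible $k$. These are the $k\equiv0,1\pmod4$ if $\lambda\equiv1\pmod 4$, and the $k\equiv2,3\pmod4$ if $\lambda\equiv3\pmod 4$. For coverings, every large $k\equiv2\pmod\lambda$ is admissible. So Theorem 1 solves the first problem of [9], for every odd $\lambda$ separately.

A point-transitive covering has all its cycle lengths equal. So the gcd condition solves the second problem, with nonexistence for almost all $k$.

For even $\lambda$, half of the admissible $k$ give even $v$. Combining Theorem 1 with [5] therefore shows that **for every fixed $\lambda$, asymptotically at least half of the admissible $k$ admit no symmetric covering.** This is the proportion of orders that the Bruck–Ryser theorem excludes for projective planes.

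**Corollary 2.** *For almost all $k\equiv0,1\pmod4$, none of the following exists:*

1. *a covering of the pairs of $k^2-k-1$ points by $k$-sets that attains the Schönheim bound of $k^2-k-1$ blocks;*
2. *a symmetric configuration $(k^2-k+3)_k$;*
3. *a bipartite graph of maximum degree $k$ and diameter 3 on $2(k^2-k+1)-4$ vertices;*
4. *a $k$-regular graph of girth 6 on $2(k^2-k+1)+4$ vertices.*

Items 1 and 2 are the case $\lambda=1$ of Theorem 1. The graphs in item 3 are regular for $k\ge4$ [8, §3], and those in item 4 are bipartite for $k\ge6$ [1]. They are therefore incidence graphs of the objects in items 1 and 2.

The algebraic input is the following criterion, valid for every $\lambda$. Write
$$N_d=\#\{i:d\mid c_i\},\qquad \zeta_d=e^{2\pi \mathrm i/d},\qquad \theta_d=\zeta_d+\zeta_d^{-1},$$
and let $(\cdot,\cdot)_p$ be the Hilbert symbol.

**Theorem 3.** *Suppose a symmetric covering or packing satisfies (1), with $v$ odd and $k>3\lambda+3$. Then $t$ is odd, $N_2$ is even, and the following hold.*

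*(a) For every prime $p$ we have $(n+2\varepsilon,D_1)_p=(n-2\varepsilon,D_2)_p=1$, where*
$$D_1=(-1)^{(t-1)/2}\lambda\prod_i c_i,\qquad D_2=(-1)^{N_2/2}\prod_{c_i\text{ even}}c_i .$$

*(b) If $d\ge3$ and $N_d$ is odd, then $n+\varepsilon\theta_d$ is a norm from $\mathbb Q(\zeta_d)$ to $\mathbb Q(\theta_d)$.*

Theorem 1 does not name individual values of $k$. For configurations we also obtain explicit results.

**Theorem 4.** *There is no symmetric configuration $(k^2-k+3)_k$ if $k=8$, or if $k=x^2-1$ for a positive integer $x\equiv9\pmod{12}$.*

To my knowledge, $59_8$ was the smallest undecided case of deficiency two.

### Method

We show that $A$ can be made to commute with $E$. The cycles of $E$ then behave like the orbits of an automorphism, although no symmetry is assumed. We can thus adapt the classical arguments on eigenspaces and fixed substructures of automorphisms of designs (see Hughes [10] and Lander [12]). Some divisibility relations between cycle lengths, for $\lambda=1$, already appear in [8].

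These arguments reduce the many cycle types to the choice of one divisor of a polynomial value. A sieve shows that, for almost all $k$, no nontrivial divisor satisfies Theorem 3. Peluse [14] earlier combined algebraic conditions with sieve methods in the study of perfect difference sets.

## 2. Proof of Theorem 3

Call a square $0/1$ matrix $A$ a *near-design* if all its row and column sums equal some $k\ge0$ and it satisfies (2). Applying (2) to the all-one vector $\mathbf 1$ gives (1).

If a near-design $A$ is a normal matrix, then it commutes with $AA^T$ and $J$, and hence with $E$. Points and blocks are then both indexed by the vertices of $E$. Also $A^T$ is a normal near-design with the same $E$, so every statement has a dual.

**Lemma 5.** *If $k>3\lambda+3$, the columns of a near-design can be reordered to make it normal.*

*Proof.* Since $n>2$, the matrix (2) is positive definite, so $A$ is invertible. Put $F=A^{-1}EA$. Then
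$$A^TA=A^{-1}(AA^T)A=nI+\lambda J+\varepsilon F.$$
So $F$ is a symmetric integer matrix with zero diagonal and row sums 2. It is similar to $E$, so its operator norm is 2. Hence each column has sum of squares at most 4. In a column with a negative entry, the nonzero entries must therefore be $1,1,1,-1$.

Suppose some column has these entries, in rows $y_1,y_2,y_3,y_4$ respectively. As $AF=EA$ is nonnegative, the block $y_4$ is contained in $y_1\cup y_2\cup y_3$. By symmetry, column $y_4$ of $F$ also has a negative entry, so its entries lie in $\{0,\pm1\}$. Thus $y_4$ meets each other block in at most $\lambda+1$ points. This gives $k\le3\lambda+3$, a contradiction.

So $F$ is the adjacency matrix of a 2-regular multigraph. The multiplicity of $\theta_d$ as an eigenvalue of $E$ is $N_d$ for $d\le2$ and $2N_d$ for $d\ge3$. The numbers $N_d$ determine the cycle type, so $F$ and $E$ have the same cycle type. Reorder the columns of $A$ so that $F=E$. ∎

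Let $A$ be any normal near-design. Equip the space
$$V_d=\{u\in\mathbb Q(\theta_d)^v: Eu=\theta_du,\ u\cdot\mathbf 1=0\}$$
with the standard quadratic form. The matrix $A$ preserves $V_d$, and
$$Au\cdot Au=(n+\varepsilon\theta_d)\,u\cdot u\qquad(u\in V_d). \tag{3}$$
The dimensions and determinants of these spaces are as follows.

| Space | Dimension | Determinant modulo squares |
|---|---|---|
| $V_1$ | $t-1$ | $v\prod_i c_i$ |
| $V_2$ | $N_2$ | $\prod_{c_i\text{ even}}c_i$ |
| $V_d$ for $d\ge3$ | $2N_d$ | $(4-\theta_d^2)^{N_d}$ |

To see this, note that the indicator vectors of the cycles form an orthogonal basis of $V_1\oplus\mathbb Q\mathbf 1$. The alternating $\pm1$ vectors on the even cycles form one of $V_2$. For $d\ge3$, a cycle of length $c$ divisible by $d$ contributes the two orthogonal vectors
$$\big(2\cos(2\pi j/d)\big)_{j\bmod c},\qquad \big(\sin(2\pi j/d)/\sin(2\pi/d)\big)_{j\bmod c}.$$
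Their entries lie in $\mathbb Q(\theta_d)$, and their squared lengths are $2c$ and $2c/(4-\theta_d^2)$.

We use a standard fact. Suppose a nondegenerate quadratic form of determinant $\Delta$ over a number field is isometric to its multiple by $\mu\neq0$.

- In odd dimension, comparing determinants shows that $\mu$ is a square.
- In dimension $2s$, scaling by $\mu$ multiplies the Hasse invariant at a place $\mathfrak p$ by $(\mu,\mu)_{\mathfrak p}^{s(2s-1)}(\mu,\Delta)_{\mathfrak p}^{2s-1}$. Hence
$$(\mu,(-1)^s\Delta)_{\mathfrak p}=1\quad\text{for every }\mathfrak p. \tag{4}$$

By (3), this applies to $V_d$ with $\mu=n+\varepsilon\theta_d$ whenever $n>2$.

The next parity statement is essentially that of [5].

**Lemma 6.** *In a normal near-design with $v$ odd, $t-1\equiv N_2\pmod 2$. If both are odd, then $n=2$.*

*Proof.* The number $t-N_2$ of odd cycles is odd. If $t-1$ and $N_2$ are odd, then $V_1$ and $V_2$ are nonzero, so (3) gives $n\ge2$. If $n>2$, then $n-2$ and $n+2$ are both positive squares, which is impossible. ∎

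*Proof of Theorem 3.* Lemmas 5 and 6 give the parities of $t$ and $N_2$. By (1), $(n+2\varepsilon)+\lambda v=k^2$, so $(n+2\varepsilon,\lambda v)_p=1$. Together with (4) for $V_1$ and $V_2$, this gives (a).

If $d\ge 3$ and $N_d$ is odd, then (4) gives $(n+\varepsilon\theta_d,\theta_d^2-4)_{\mathfrak p}=1$ at every place of $\mathbb Q(\theta_d)$. Since $\mathbb Q(\zeta_d)=\mathbb Q\big(\theta_d,\sqrt{\theta_d^2-4}\big)$, the Hasse norm theorem gives (b). ∎

Let $\Psi_d$ be the minimal polynomial of $\theta_d$. For $d\ge3$ define
$$\mathcal R_d=\{n\ge3:\text{ every prime }p\equiv-1\ (\mathrm{mod}\ d)\text{ has even exponent in }\Psi_d(-\varepsilon n)\}.$$
A prime $p\equiv-1\pmod d$ splits completely in $\mathbb Q(\theta_d)$, and the primes above it are inert in $\mathbb Q(\zeta_d)$. So in Theorem 3,
$$d\ge 3,\ N_d\text{ odd}\quad\Longrightarrow\quad n\in\mathcal R_d. \tag{5}$$
For example, $\Psi_{11}(-7)=-43\cdot307$. This explains the two primes found by computer in [9] for the parameters $(55,8,1)$.

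## 3. Subdesigns

Let $A$ be a normal near-design. Let $\tau$ be a permutation that rotates every cycle by one step, so that $E=\tau+\tau^{-1}$. Each $\tau^j+\tau^{-j}$ is a polynomial in $E$, so it commutes with $A$. That is,
$$A(\tau^jx,y)+A(\tau^{-j}x,y)=A(x,\tau^jy)+A(x,\tau^{-j}y).$$
If $\tau^jx=x$, the left side is $2A(x,y)$. Since the entries are 0 or 1, we obtain:
$$\text{if }\tau^jx=x,\text{ then the set of blocks through }x\text{ is invariant under }\tau^j. \tag{6}$$

For a prime power $r$, let $U_r$ be the union of the cycles whose length is **not** divisible by $r$. We regard it both as a set of points and as a set of blocks.

**Lemma 7.** *Let $r$ be a power of a prime $q>\lambda+1+\varepsilon$, and suppose $U=U_r$ is nonempty.*

1. *Each block outside $U$ contains at most one point of $U$.*
2. *The submatrix $A_0=A[U,U]$ is a normal near-design with the same $\lambda$ and $\varepsilon$, and with graph $E_0=E[U,U]$.*
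3. *Its block size $k_0$ satisfies $k_0\equiv k\pmod q$. If some cycle in $U$ has length coprime to $q$, then $k_0\equiv k\pmod r$.*

*Proof.* Outside $U$, the size of every $\tau^j$-orbit is divisible by $q$ if $r\nmid j$, and by $r$ if $q\nmid j$.

Suppose a block outside $U$ contains two points of $U$. Apply (6) with $j$ the least common multiple of their cycle lengths. The two points then lie in at least $q$ common blocks. But (2) allows at most $\lambda+1+\varepsilon$. This proves part 1, and its dual follows.

Let $\alpha_x$ and $\beta_y$ be the row and column sums of $A_0$. By (6) and its dual, they are all congruent to $k$ modulo $q$. Moreover $\alpha_x\equiv k\pmod r$ if the cycle of $x$ has length coprime to $q$. So part 3 will follow from part 2.

We have $A_0E_0=E_0A_0$. Applying this and its transpose to $\mathbf 1$ shows that $\alpha$ and $\beta$ are constant on cycles. Part 1 and its dual give
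$$A_0A_0^T=\operatorname{diag}(\alpha_x-\lambda)+\lambda J+\varepsilon E_0,\qquad A_0^TA_0=\operatorname{diag}(\beta_y-\lambda)+\lambda J+\varepsilon E_0 .$$
It remains to prove that $\alpha_x=\beta_y$ for all $x,y\in U$. Computing $A_0A_0^TA_0$ in two ways gives
$$(\alpha_x-\beta_y)\big(A(x,y)-\lambda\big)=0.$$
This settles the case $\lambda>1$.

Let $\lambda=1$ and suppose $\alpha_x\ne\beta_y$. Let $P_1$ and $L_1$ be the sets of points and of blocks of $U$ whose row or column sum equals $\alpha_x$. Let $P_2$ and $L_2$ be their complements in $U$. Every point of $P_1$ lies in every block of $L_2$, and every point of $P_2$ lies in every block of $L_1$.

The sets $P_1$ and $L_2$ are nonempty unions of cycles, so each has at least two elements. For $\varepsilon=-1$ this is already impossible.

For $\varepsilon=1$, two points share at most three blocks, and dually. So $|P_1|,|L_2|\le3$. Also $\alpha_x$ and $\beta_y$ are at least 2 and differ by a nonzero multiple of $q\ge5$, so $|U|\ge7$. Then $|P_2|,|L_1|\ge4$, again a contradiction. ∎

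**Lemma 8.** *Let $A$ be a normal near-design with $\lambda$ odd and $n\ge3$. Let $r$ be a power of a prime $q>\lambda+8$.*

*(a) If $r$ divides every cycle length, then $N_r$ is odd and $N_{2r}$ is even.*

*(b) Otherwise $N_r\equiv N_{2r}\pmod2$. If both are odd, then $r\mid n-2$ and some cycle has length at most $\lambda+8$.*

*Proof.* By (1), every near-design with odd $\lambda$ has an odd number of points. By Lemma 6, $t$ is odd and $N_2$ is even. In (a) we have $N_r=t$ and $N_{2r}=N_2$.

In (b), apply Lemma 7. Suppose $U_r$ has $v_0$ points and $t_0$ cycles, of which $e_0$ are even. Then
$$N_r=t-t_0\equiv t_0-1,\qquad N_{2r}=N_2-e_0\equiv e_0\pmod 2.$$
By Lemma 6 applied to $A_0$, these have the same parity, and are odd only if $k_0=\lambda+2$. In that case (1) gives
$$v_0=\lambda+4+(2-2\varepsilon)/\lambda\le\lambda+8<q.$$
So the cycles in $U_r$ have length at most $\lambda+8$, and Lemma 7(3) gives $r\mid k-k_0=n-2$. ∎

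## 4. Proof of Theorem 1

Suppose a set of integers misses at least $p-1$ classes modulo $p^2$, for each $p$ in a set of primes with $\sum1/p=\infty$. By the Chinese remainder theorem, it has density zero. With Dirichlet's theorem, this gives two facts.

**(Z1)** For fixed $d\ge3$, the set $\mathcal R_d$ has density zero. Indeed, $\Psi_d$ splits into distinct linear factors modulo every prime $p\equiv-1\pmod d$. Each root gives $p-1$ classes modulo $p^2$ on which $p$ divides $\Psi_d$ exactly once.

**(Z2)** For a fixed integer $b$ and a fixed nonsquare integer $\gamma$, the $n$ with $(n+b,\gamma)_p=1$ for all $p$ have density zero. Indeed, no odd prime with $(\frac\gamma p)=-1$ can divide $n+b$ exactly once.

The main analytic input is the next statement, proved in Section 5.

**Proposition 9.** *Let $f\in\mathbb Z[x]$ be monic and irreducible, of degree 1 or 2. Let $b,\gamma$ be integers with $\gamma f(-b)\ne0$. For almost all $n$, no divisor $m>1$ of $f(n)$ has both of the following properties:*

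1. *every prime factor of $m$ has a power $r\ge3$ such that $r\mid f(n)$ and $n\in\mathcal R_r$;*
2. *$(n+b,\gamma m)_p=1$ for all primes $p$.*

*Proof of Theorem 1.* We may assume that $k>3\lambda+3$ and that $A$ is normal. Call a prime *large* if it exceeds $\lambda+8$. Let $\Gamma$ be the finite set of squarefree integers, of either sign, with no large prime factor. Write $x\sim y$ if $x/y$ is a rational square, and put $g=\gcd(c_1,\dots,c_t)$.

The exponents of a large prime $q$ in $D_1$ and $D_2$ are, respectively,
$$\sum_{j\ge1}N_{q^j}\qquad\text{and}\qquad\sum_{j\ge1}N_{2q^j}.$$
We claim that, outside a density-zero set of $n$ depending only on $\lambda$ and $\varepsilon$,
$$g=1,\qquad D_1\sim\gamma_1,\qquad D_2\sim\gamma_2\qquad\text{for some }\gamma_1,\gamma_2\in\Gamma. \tag{7}$$

*Case 1: every cycle is longer than $\lambda+8$.* Let $r$ be a power of a large prime. By Lemma 8, $N_{2r}$ is even, and $N_r$ is odd exactly when $r\mid g$. So $D_1\sim\gamma_1g$ and $D_2\sim\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$.

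Take $f(x)=(x+\lambda)^2-x-2\varepsilon$ and $b=2\varepsilon$. Then $f$ is irreducible modulo 2, $f(-b)=(\lambda-2\varepsilon)^2\ne0$, and $f(n)=\lambda v$. The number $g$ divides $v$. Every prime $q\mid g$ is therefore odd, and it has $N_q=t$ odd. By (5) and Theorem 3(a), $m=g$ has both properties in Proposition 9 with $\gamma=\gamma_1$. Since $\Gamma$ is finite, $g=1$ for almost all $n$, and (7) follows.

*Case 2: some cycle has length at most $\lambda+8$.* If $g>1$, then $3\le g\le\lambda+8$ and $N_g=t$ is odd. By (5) and (Z1), this is impossible for almost all $n$.

Lemma 8(b) applies to every power of a large prime. So $D_1\sim\gamma_1m$ and $D_2\sim\gamma_2m$ with $\gamma_1,\gamma_2\in\Gamma$, for the same squarefree product $m$ of large primes. Each prime factor of $m$ has a power $r$ with $N_r$ odd. For this power, $r\mid n-2$ and $n\in\mathcal R_r$.

Theorem 3(a) gives $(n+2,\gamma m)_p=1$ for all $p$, where $\gamma=\gamma_1$ if $\varepsilon=1$ and $\gamma=\gamma_2$ if $\varepsilon=-1$. Proposition 9, with $f(x)=x-2$ and $b=2$, gives $m=1$ for almost all $n$. This proves (7).

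By (7), Theorem 3(a) and (Z2), both $D_1$ and $D_2$ are squares for almost all $n$. By (5) and (Z1), we may also assume that $N_4$ is even.

Since $D_1,D_2>0$, we have $t\equiv1$ and $N_2\equiv0\pmod4$. Let $P$ be the product of the odd cycle lengths. Then $\lambda P=D_1/D_2$ is an odd square, so $P\equiv\lambda\pmod4$. Finally, modulo 4,
$$\sum_{c_i\text{ even}}c_i\equiv2(N_2-N_4)\equiv0,\qquad \sum_{c_i\text{ odd}}c_i\equiv(t-N_2)+(P-1)\equiv\lambda.$$
Hence $v\equiv\lambda\pmod4$. ∎

## 5. Proof of Proposition 9

We count $n\in(X,2X]$ as $X\to\infty$. Thus $0<f(n)\le5X^2$. Implied constants may depend on $f,b,\gamma$. Fix $0<\eta<1/100$, and call a positive integer *rough* if it has no prime factor $\le X^\eta$.

We show that property 1 usually forces $m$ to be rough, while property 2 usually forbids this.

### 5.1 Tools

**Lemma 10.** *Let $S$ lie in an arithmetic progression with $H\ge2$ terms. Let $\mathcal P$ be a finite set of primes not dividing the common difference. Suppose that $S$ avoids $\omega(p)$ classes modulo each $p\in\mathcal P$, and that $\sum_{p\in\mathcal P}\omega(p)(\log p)/p\le\frac14\log H$. Then*
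$$|S|\le4H\exp\Big(-\sum_{p\in\mathcal P}\frac{\omega(p)}p\Big).$$

*Proof.* We may assume $\omega(p)<p$ for all $p$. The large sieve [13] gives $|S|\le2H/L$, where
$$L=\sum_{d\le\sqrt H}\ \prod_{p\mid d}\frac{\omega(p)}{p-\omega(p)}$$
and $d$ runs over squarefree products of primes in $\mathcal P$.

Choose $d$ at random, including each $p$ independently with probability $\omega(p)/p$. Then $L\prod(1-\omega(p)/p)$ is the probability that $d\le\sqrt H$. By Markov's inequality for $\log d$, this is at least $1/2$. ∎

In particular, for $M\ge\sqrt X$ there are $O_\eta(M/\log X)$ rough integers up to $M$.

Let $\rho(s)$ be the number of roots of $f$ modulo $s$. This function is multiplicative, and
$$\rho(p)\le2,\qquad\rho(p^j)\ll1,\qquad\sum_{p\le w}\frac{\rho(p)}p=\log\log w+O(1).$$
We also have, for distinct sufficiently large primes $p,p'$,
$$\sum_{s\le T}\rho(s)\ll T,\qquad \sum_{s\le T}\rho(s)\Big(\frac s{pp'}\Big)\ll pp'\,T^{3/4}. \tag{8}$$

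For linear $f$, (8) is clear. For quadratic $f$, let $\chi$ be the nonprincipal character attached to its discriminant. Write $\rho=1*\chi*h$ as a Dirichlet convolution. At all but finitely many primes, the Euler factor of $\sum h(s)s^{-z}$ is $1-p^{-2z}$. At the remaining primes, $h(p^j)$ is bounded. So $\sum|h(s)|s^{-3/4}<\infty$.

By the hyperbola method, the partial sums of $1*\chi$ are $O(T)$. After twisting by $(\frac{\cdot}{pp'})$ they are $O(pp'\sqrt T)$, because both characters in the convolution are then nonprincipal. Convolving with $h$, or with its twist, gives (8).

### 5.2 Small prime factors

**Lemma 11.** *At most $(O(\sqrt\eta)+o(1))X$ integers $n\in(X,2X]$ satisfy $r\mid f(n)$ and $n\in\mathcal R_r$ for some power $r\ge3$ of a prime $q\le X^\eta$.*

*Proof.* Fix a large power of two $R$. By (Z1), the $r\le R$ contribute $o(X)$.

Suppose $r>R$ is a proper power of $q$. The least proper power $r'>R$ of $q$ also divides $f(n)$, and $r'\le\max(q^2,qR)\le X$. Summing $O(X/r')$ over $q$ shows that these $r$ contribute $O(X/\sqrt R)$.

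It remains to treat primes $r=q\in(R,X^\eta]$. Group them into ranges $Q/2<q\le Q$, with $Q$ a power of two. Put $z=X^{1/20}$, and let $\mathcal P_q$ be the set of primes $p\equiv-1\pmod q$ in $(Q^3,z]$.

The Bombieri–Vinogradov theorem [3] implies
$$\sum_{q\le y^{1/3}}\Big|\pi(y;q,-1)-\frac{\pi(y)}{\varphi(q)}\Big|\ll\frac y{(\log y)^3}.$$
By partial summation,
$$\sum_{Q/2<q\le Q}\Big|\sum_{p\in\mathcal P_q}\frac1p-\frac1{q-1}\sum_{Q^3<p\le z}\frac1p\Big|\ll(\log Q)^{-2}.$$
Call $q$ *exceptional* if its term in this sum exceeds $1/q$. Summing over $Q$ shows that the reciprocals of the exceptional primes sum to $O(1/\log R)$. So only $O(X/\log R)$ values $f(n)$ are divisible by an exceptional prime.

Let $q$ be unexceptional. For $p\in\mathcal P_q$, the polynomial $\Psi_q$ has $\omega(p)=(q-1)/2$ simple roots modulo $p$. Hence
$$\sum_{p\in\mathcal P_q}\frac{\omega(p)}p\ge\frac12\log\frac{\log X}{\log q}-O(1).$$
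The Brun–Titchmarsh inequality [13] gives $\pi(y;q,-1)\le3y/((q-1)\log y)$ for $y\ge q^3$. It follows that
$$\sum_{p\in\mathcal P_q}\frac{\omega(p)\log p}p\le\tfrac32(\log z+1).$$

The $n$ with $q\mid f(n)$ lie in at most two progressions of difference $q$, each with about $X/q$ terms. The number of them with $p^2\mid\Psi_q(-\varepsilon n)$ for some $p\in\mathcal P_q$ is
$$\ll\sum_{p\in\mathcal P_q}q\Big(\frac X{qp^2}+1\Big)\ll\frac X{q^3}.$$
Any other $n\in\mathcal R_q$ in these progressions avoids $\omega(p)$ classes modulo each $p\in\mathcal P_q$. By Lemma 10, the number of such $n$ is $\ll(X/q)\sqrt{\log q/\log X}$.

Now $\sum_{q\le X^\eta}\sqrt{\log q}/q\ll\sqrt{\eta\log X}$. So the total count is $O(X\sqrt\eta+X/\log R)+o(X)$. Let $R\to\infty$. ∎

### 5.3 Rough divisors

**Lemma 12.** *Only $o(X)$ integers $n\in(X,2X]$ have a rough divisor $m>1$ of $f(n)$ such that $(n+b,\gamma m)_p=1$ for all $p$.*

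*Proof.* Fix $B\ge1$ and $0<\delta<\eta$. The average of $\sum_{p\mid f(n)}1/p$ is bounded. Discard the $O(X/B)$ integers $n$ for which this sum exceeds $B$. Also discard the $o(X)$ integers $n$ for which $p^2\mid n+b$ for some $p>\log\log X$.

Write $f(n)=ms$. Suppose $p>\log\log X$ divides $n+b$. Then $ms\equiv f(-b)\not\equiv0\pmod p$, and the Hilbert symbol condition gives
$$\Big(\frac{\gamma m}p\Big)=\Big(\frac{\gamma f(-b)s}p\Big)=1. \tag{9}$$

For large $w$, let $\mathcal P(w)$ be the set of primes in $((\log w)^2,w]$. Call a positive integer $u$ *$w$-bad* if
$$\Big|\sum_{p\in\mathcal P(w)}\frac1p\Big(\frac{\gamma'u}p\Big)\Big|>1$$
for some $\gamma'\in\{\gamma,\gamma f(-b)\}$. Otherwise call it *$w$-good*.

Square this sum, weight it by $\rho(u)$, and sum over $u\le T$. By (8), for $w\le T^{1/10}$ we get
$$\sum_{\substack{u\le T\\ u\ w\text{-bad}}}\rho(u)\ll T\sum_{p\in\mathcal P(w)}\frac1{p^2}+w^2T^{3/4}\ll\frac T{(\log w)^2}. \tag{10}$$

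We have $\sum_{p\in\mathcal P(w)}1/p=(1+o(1))\log\log w$. So if $u$ is $w$-good and divides one of the remaining values $f(n)$, then for both choices of $\gamma'$,
$$\sum_{\substack{p\in\mathcal P(w)\\ (\gamma'u/p)=-1}}\frac1p\ \ge\ \frac13\log\log w-O(B). \tag{11}$$

We now distinguish three ranges of $m$. A rough $m\le5X^2$ has $O_\eta(1)$ prime factors, so $\rho(m)\ll_\eta1$.

**Range 1: $X^\eta<m\le X^{1-\delta}$.** Put $w=X^{\delta/20}$. Each $m$ confines $n$ to $\rho(m)$ progressions with about $X/m$ terms. By (10), applied in $O(\log X)$ dyadic ranges, the $w$-bad $m$ contribute $O(X\log X/(\log w)^2)=o(X)$.

For $w$-good $m$, (9) shows that $n$ avoids the class $-b$ modulo each $p\in\mathcal P(w)$ with $(\frac{\gamma m}p)=-1$. By Lemma 10 and (11), these $m$ contribute
$$\ll_B\frac X{(\log w)^{1/3}}\sum_{\substack{m\le X\\ m\text{ rough}}}\frac{\rho(m)}m=o(X).$$
Here the last sum is $O_\eta(1)$ by Mertens' theorem.

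**Range 2: $X^{1-\delta}<m\le X\sqrt{\log X}$.** Each $m$ accounts for $O_\eta(X/m+1)$ integers $n$. By the bound on the number of rough integers, the total is $O_\eta(\delta X)+o(X)$.

**Range 3: $m>X\sqrt{\log X}$.** Here we sum over the cofactor $s$. Group its values into ranges $T/2<s\le T$, where $T\le10X/\sqrt{\log X}$ is a power of two. Each $s$ confines $n$ to $\rho(s)$ progressions with $\asymp X/T$ terms. Since $m$ is rough, $n$ avoids the $\rho(p)$ roots of $f$ modulo each prime $p\le X^\eta$ with $p\nmid s$.

If $T\le X^\delta$, then Lemma 10 and (8) bound the contribution of this dyadic range by $O_{B,\eta}(X/\log X)$. These ranges together contribute $O_{B,\eta}(\delta X)+o(X)$.

If $T>X^\delta$, put
$$w=\min(X^\delta,X/T)^{1/20}.$$
Then $w\le T^{1/10}$, and $(\log w)^2>\log\log X$ for large $X$. By (10), the $w$-bad $s$ contribute $O(X/(\log w)^2)$.

For $w$-good $s$, sieve by the primes $p\le w$ not dividing $s$. Besides the roots of $f$, (9) lets us remove the class $-b$ for each $p\in\mathcal P(w)$ with $(\frac{\gamma f(-b)s}p)=-1$. This class is not a root of $f$. Thus $\omega(p)\le3$, and (11) gives
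$$\sum\frac{\omega(p)}p\ge\frac43\log\log w-O(B).$$
Lemma 10 applies because $w\le(X/T)^{1/20}$. Using (8) again, the whole dyadic range contributes $O_B(X/(\log w)^{4/3})$.

It remains to sum over $T>X^\delta$. The ranges with $X/T\ge X^\delta$ contribute $O_{B,\delta}(X/(\log X)^{1/3})$. In the others, $X/T\asymp2^i$ with $i\gg\log\log X$, and they contribute
$$\ll_B X\sum_{i\gg\log\log X}i^{-4/3}=o(X).$$

Altogether, the count is $O(X/B)+O_{B,\eta}(\delta X)+o(X)$. Let $\delta\to0$, and then let $B\to\infty$. ∎

To finish the proof of Proposition 9, suppose $m>1$ has both properties. If $m$ is not rough, then $n$ is counted in Lemma 11. Otherwise it is counted in Lemma 12. So these $n$ have upper density $O(\sqrt\eta)$. Since $\eta$ is arbitrarily small, they have density zero. ∎

## 6. Proof of Theorem 4

Let $\lambda=1$, $\varepsilon=-1$ and $k\ge7$, and take $A$ normal. All cycles have length at least 3, and two points are collinear exactly when they are nonadjacent in $E$. Lemma 7 now applies to every prime.

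Suppose $U_r$ is nonempty and proper. It has $v_0=k_0^2-k_0+3$ points. Counting their incidences with blocks outside $U_r$ gives
$$v_0(k-k_0)\le v-v_0=(k-k_0)(k+k_0-1).$$
Hence
$$(k_0-1)^2\le k-3, \tag{12}$$
with equality if every block outside $U_r$ contains a point of $U_r$.

The next lemma adapts Baer's classical argument for involutions of projective planes.

**Lemma 13.** *If $k-3$ is not a square, then all cycles are odd.*

*Proof.* Suppose $\ell=\operatorname{lcm}(c_1,\dots,c_t)$ is even, and let $r$ be the largest power of 2 dividing it. The involution $\sigma=\tau^{\ell/2}=\frac12(\tau^{\ell/2}+\tau^{-\ell/2})$ commutes with $A$. Its fixed set is $U_r$, which is proper, and is nonempty because $v$ is odd.

A block $y\notin U_r$ is antipodal to $\sigma y$ in a cycle of length at least 4. So the two blocks meet in exactly one point, and $\sigma$ fixes that point. Thus equality holds in (12), a contradiction. ∎

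### The case $k=8$

Here $v=59$ and $n=7$. All cycles are odd by Lemma 13.

Suppose there is a single cycle. Then $7\in\mathcal R_{59}$ by (5). Let $\phi$ be the golden ratio, so that $7=\phi^4+\phi^{-4}$. In terms of Fibonacci and Lucas numbers,
$$\Psi_{59}(7)=\frac{\phi^{118}-\phi^{-118}}{\phi^2-\phi^{-2}}=F_{118}=F_{59}L_{59}.$$
Now $F_{59}=353\cdot2710260697$, the second factor is $121$ modulo $353$, and $\gcd(F_{59},L_{59})=1$. So the prime $353\equiv-1\pmod{59}$ has exponent one in $\Psi_{59}(7)$, a contradiction.

So there are several cycles. Since 59 is prime, their lengths have no common factor. For every prime $q$ dividing some length, $U_q$ is therefore nonempty and proper. By (12) it has $k_0\le3$, and hence 3, 5 or 9 points. It is thus either a single 5-cycle or a union of cycles of lengths 3 and 9.

In particular, some length is divisible by 3 or 5. If one is divisible by 5, then $U_5$ consists of cycles of lengths 3 and 9. If one is divisible by 3, then $U_3$ is a 5-cycle. Each of these conclusions implies the other hypothesis, so both hold.

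For $U_5$ we have $k_0\equiv8\pmod5$, so $k_0=3$ and $|U_5|=9$. Take a point $x\in U_3$. By the dual of (6), the point set of a block in $U_5$ is invariant under $\tau^9$. If it contained $x$, it would contain the whole 5-cycle $U_3$, which is impossible.

So all eight blocks through $x$ lie outside $U_5$, and each contains at most one point of $U_5$. But $x$ is collinear with all nine points of $U_5$. This is a contradiction.

### The case $k=x^2-1$ with $x\equiv9\pmod{12}$

Put $a=n-2=k-3=(x-2)(x+2)$, so that $v=k^2-a$. Then $v\equiv3\pmod4$ and $3\nmid av$. Since $k=a+3$, it follows that $\gcd(a,v)=1$. As $a$ is not a square, all cycles are odd.

Let $M$ be the squarefree part of $\prod c_i$. We claim that
$$q\mid v\quad\text{and}\quad\Big(\frac{x-2}q\Big)=1\qquad\text{for every prime }q\mid M. \tag{13}$$

Some power $r$ of $q$ has $N_r$ odd. Since all cycles are odd, $|U_r|$ is even. A nonempty $U_r$ has odd size by Lemma 7, so $U_r$ is empty. Hence $r\mid v$, and in particular $q\ge5$.

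Choose a conjugate $\theta'$ of $\theta_r$ with $\theta'^2=\theta_r+2$. It is an algebraic unit, and
$$n-\theta_r=(x-\theta')(x+\theta').$$
Let $\mathfrak p$ be a prime of $\mathbb Q(\theta_r)$ above a prime $p\equiv-1\pmod r$. By Theorem 3(b), the left side has even valuation at $\mathfrak p$. Since $p$ is odd, $\mathfrak p$ cannot divide both factors on the right. So $x-\theta'$ has even valuation at every such $\mathfrak p$, and $p$ has even exponent in its norm $\Psi_r(x)$.

We also have
$$\Psi_r(x)\equiv(x-2)^{\varphi(r)/2}\equiv\Big(\frac{x-2}q\Big)\not\equiv0\pmod q.$$
Every prime factor of $\Psi_r(x)$ therefore splits completely in $\mathbb Q(\theta_r)$, so it is $\pm1$ modulo $r$. Those that are $-1$ have even exponent, and $\Psi_r(x)>0$. Hence $\Psi_r(x)\equiv1\pmod q$. This proves (13).

Put $M^*=(-1)^{(M-1)/2}M$. Since $3\equiv v\equiv t+M-1\pmod4$, we have $D_1\sim-M^*$. The numbers $x-2$ and $x+2$ are coprime. So Theorem 3(a) gives $(\frac{-M^*}p)=1$ for each prime $p$ with odd exponent in $x-2$. The Jacobi symbol $(\frac{-M^*}{x-2})$ is therefore 1.

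On the other hand, $x-2\equiv3\pmod4$. Quadratic reciprocity and (13) give
$$\Big(\frac{-M^*}{x-2}\Big)=\Big(\frac{-1}{x-2}\Big)\Big(\frac{x-2}M\Big)=-1.$$
This contradiction completes the proof of Theorem 4. ∎

## 7. What remains open

For odd $\lambda$ and $v\equiv\lambda\pmod4$, Theorem 1 excludes only the cycle types whose lengths have a common factor. For even $\lambda$ and odd $v$, Theorem 3 and Lemma 7 still hold. However, a subdesign may then have an even number of points, so the proof of Lemma 8 does not apply. I do not know whether nonexistence holds for almost all $k$ in these two cases.

## References

1. N. L. Biggs and T. Ito, Graphs with even girth and small excess, *Math. Proc. Cambridge Philos. Soc.* 88 (1980).
2. R. C. Bose and W. S. Connor, Combinatorial properties of group divisible incomplete block designs, *Ann. Math. Statist.* 23 (1952).
3. E. Bombieri, On the large sieve, *Mathematika* 12 (1965).
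4. R. H. Bruck and H. J. Ryser, The nonexistence of certain finite projective planes, *Canad. J. Math.* 1 (1949).
5. D. Bryant, M. Buchanan, D. Horsley, B. Maenhaut and V. Scharaschkin, On the non-existence of pair covering designs with at least as many points as blocks, *Combinatorica* 31 (2011).
6. S. Chowla and H. J. Ryser, Combinatorial problems, *Canad. J. Math.* 2 (1950).
7. A. A. Davydov, G. Faina, M. Giulietti, S. Marcugini and F. Pambianco, On constructions and parameters of symmetric configurations $v_k$, arXiv:1203.0709.
8. R. Feria-Purón, M. Miller and G. Pineda-Villavicencio, On large bipartite graphs of diameter 3, arXiv:1203.3588.
9. N. Francetić, S. Herke and D. Horsley, More nonexistence results for symmetric pair coverings, *Linear Algebra Appl.* 487 (2015).
10. D. R. Hughes, Collineations and generalized incidence matrices, *Trans. Amer. Math. Soc.* 86 (1957).
11. P. Kaski and P. R. J. Östergård, There exists no symmetric configuration with 33 points and line size 6, *Australas. J. Combin.* 38 (2007).
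12. E. S. Lander, *Symmetric Designs: An Algebraic Approach*, Cambridge University Press, 1983.
13. H. L. Montgomery and R. C. Vaughan, The large sieve, *Mathematika* 20 (1973).
14. S. Peluse, An asymptotic version of the prime power conjecture for perfect difference sets, *Math. Ann.* 380 (2021).
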